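\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kil}{\textup{B}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Spec}{Spec}
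\DeclareMathOperator{\rank}{rank}

\title{Spectrally distinguishing compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected simple Lie group.
A left-invariant metric on $G$ is of \emph{subgroup type} if it arises from a bi-invariant metric by changing the inner product, in an arbitrary way, on a proper subalgebra.
We prove that a metric of subgroup type is isospectral to a bi-invariant metric only if the two metrics coincide.
The result is global and holds for every $G$, including the exceptional and the non-simply connected groups.

The proof does not locate any eigenvalue. It studies the distribution of the spectrum modulo a large prime.
Among the metrics of subgroup type with integral spectrum, the bi-invariant ones are precisely those for which this distribution is farthest from uniform, in the sense of Fourier coefficients.
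\end{abstract}

\maketitle

\section{Introduction}

Let $\Spec(M,g)$ denote the multiset of eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ of the Laplace-Beltrami operator of a compact connected Riemannian manifold $(M,g)$.
Two such manifolds are \emph{isospectral} if these multisets agree.
One hopes that an irreducible compact symmetric space is \emph{spectrally unique}, that is, isometric to every manifold isospectral to it.
Tanno~\cite{Tanno73} proved this for round spheres of dimension at most six, among orientable manifolds.
Most other results restrict the class of competitors; a recent example is the theorem of Liu and Xu~\cite{LiuXu} on complex projective spaces among K\"ahler manifolds.
Lauret and Rodr\'iguez~\cite{LR1,LR2} proposed to take homogeneous competitors.

\begin{question}\label{question}
Let $(M,g_0)$ be a non-flat compact irreducible symmetric space.
Must a homogeneous metric on $M$ isospectral to $g_0$ be isometric to $g_0$?
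\end{question}

The answer is affirmative in rank one~\cite{BLP}.
For spaces of higher rank and non-group type, the articles \cite{LR1,LR2} settle the families of homogeneous metrics arising from the transitive actions found by Onishchik, each of which has at most three parameters.

The spaces of group type are the compact connected simple Lie groups $G$ with a bi-invariant metric $g_0$.
Here the left-invariant metrics alone form a family of dimension $\binom{\dim G+1}{2}$.
Gordon, Schueth and Sutton~\cite{GSS} showed that $g_0$ is spectrally isolated in this family, and Gordon and Sutton~\cite{GS} proved spectral isolation within the naturally reductive metrics.
Global uniqueness among left-invariant metrics was obtained for $\SU(2)$ and $\SO(3)$ in \cite{LSS}, and for $\Sp(n)$ in \cite{Lauret}.

The arguments in \cite{Lauret,LR2} recover from the multiplicity of $\lambda_1$ the representations in which this eigenvalue is attained.
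For a general simple group the multiplicity does not carry this information.
For instance, $\mathrm E_8$ has irreducible representations of dimensions $248$ and $30380$, and the multiplicity of $\lambda_1(\mathrm E_8,g_0)$ is $248^2=3\cdot248+2\cdot30380$.
This article introduces a method that avoids the low eigenvalues and treats all simple groups at once.
It applies to the following metrics.

\begin{definition}\label{def:subgroup}
A left-invariant metric $g$ on $G$ is of \emph{subgroup type} if there are a bi-invariant metric $g'$ and a proper subalgebra $\fk$ of $\fg$ such that
\[
g(X,Y)=g'(X,Y)\qquad\text{for all }X\in\fg\text{ and }Y\in\fk^\perp,
\]
where $\fk^\perp$ is the $g'$-orthogonal complement of $\fk$.
\end{definition}

Nothing is assumed about the restriction of $g$ to $\fk$.
The class contains the naturally reductive left-invariant metrics (see \cite{DZ}), the Cheeger deformations of $g_0$ along proper subgroups, and the isospectral deformations of left-invariant metrics constructed by Schueth~\cite{Schueth}.
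On $\mathrm E_8$, the subalgebra $\mathfrak e_7\oplus\mathfrak{su}(2)$ gives a family with $9317$ parameters.
Every left-invariant metric on every compact connected Lie group is the restriction of a metric of subgroup type on some $\SU(m)$, so one cannot expect to compute these spectra.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected simple Lie group and let $g$ be a metric of subgroup type on $G$.
If $g$ is isospectral to a bi-invariant metric $g_0$ on $G$, then $g=g_0$.

More generally, if $(G,g)$ is isospectral to any irreducible symmetric space of compact type and rank at most $\rank G$, then $g$ is bi-invariant.
\end{theorem}

The invariant behind Theorem~\ref{thm:main} is arithmetic.
After a rescaling, the spectrum of an irreducible symmetric space of compact type consists of integers.
For any $(M,g)$ with $\Spec(M,g)\subset\Z$ and any root of unity $\zeta$, we define the \emph{Gauss mean}
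\begin{equation}\label{eq:gaussmean}
\gamma(M,g;\zeta)=\limsup_{x\to\infty}\frac{1}{N(x)}\Big|\sum_{\lambda_j\leq x}\zeta^{\lambda_j}\Big|,
\qquad\text{where }N(x)=\#\{j:\lambda_j\leq x\}.
\end{equation}

\begin{theorem}\label{thm:gauss}
Assume that $\Spec(M,g)\subset\Z$.
The following statements hold for all but finitely many primes $p$ and every primitive $p$-th root of unity $\zeta$.
\begin{enumerate}
\item[(i)] If $(M,g)$ is an irreducible symmetric space of compact type and rank $s$, then $\gamma(M,g;\zeta)=p^{-s/2}$.
\item[(ii)] If $M$ is a compact connected simple Lie group of rank $r$, and $g$ is of subgroup type but not bi-invariant, then $\gamma(M,g;\zeta)<p^{-r/2}$.
\end{enumerate}
\end{theorem}

We sketch the proof of (ii).
The Laplacian of $g$ is a multiple of the Casimir operator plus an operator $D$ tangent to the cosets of a subgroup.
In Section~\ref{sec:equidistribution} we show that, modulo $p$, the highest weight of an eigenfunction is equidistributed and independent of its $D$-eigenvalue.
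Hence the Casimir operator contributes a Gauss sum of modulus $p^{-r/2}$ as a factor.
In Section~\ref{sec:uniqueness} we use the Frobenius map to show that every eigenvalue of $D$ reappears modulo $p$ with positive density.
This makes the remaining factor smaller than one unless $D=0$.

Gauss means are a classical tool for hearing the local invariants of a lattice; see Conway~\cite{Conway}, from whom we borrow the name.
The semigroup property of branching multiplicities (Lemma~\ref{lem:semigroup}) is well known.
The multiplication by $p$-th powers in Lemma~\ref{lem:frobenius} is a standard device in modular representation theory, used for instance in \cite{Andersen,Haboush}.

Theorem~\ref{thm:main} is not a complete answer to Question~\ref{question} for spaces of group type.
It says nothing about left-invariant metrics that are not of subgroup type, nor about homogeneous metrics that are not left-invariant.
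See Remark~\ref{rem:missing}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Spectra of left-invariant metrics}
Throughout, $G$ is a compact connected Lie group with simple Lie algebra $\fg$, of dimension $n$ and rank $r$.
We fix a maximal torus and a positive root system.
Let $P\simeq\Z^r$ be the character lattice of the torus, $P^+$ the set of its dominant elements, and $\rho$ half the sum of the positive roots.
For $\Lambda\in P^+$, let $(\pi_\Lambda,V_\Lambda)$ be the irreducible representation with highest weight $\Lambda$, and let $d_\Lambda=\dim V_\Lambda$.

We choose an $\Ad(G)$-invariant inner product $\kil$ on $\fg$ whose dual form $\langle\cdot,\cdot\rangle$ takes integer values on the full weight lattice of $\fg$.
Then
\[
c_\Lambda:=\langle\Lambda,\Lambda+2\rho\rangle\in\Z\qquad\text{for every }\Lambda\in P.
\]
The Casimir element $\Cas$ of $\kil$ satisfies $\pi_\Lambda(-\Cas)=c_\Lambda\operatorname{Id}$ for $\Lambda\in P^+$.

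Every left-invariant metric has the form $g(X,Y)=\kil(A^{-1}X,Y)$ on $\fg$, with $A$ symmetric and positive definite.
Let $X_1,\dots,X_n$ be a $\kil$-orthonormal basis with $AX_i=a_iX_i$, and set $C_g=\sum_i a_iX_i^2\in\mathcal U(\fg)$.
By the Peter-Weyl Theorem, $\Spec(G,g)$ is the union over $\Lambda\in P^+$ of the eigenvalues of $\pi_\Lambda(-C_g)$, each one repeated $d_\Lambda$ times.
As the operators $-\pi_\Lambda(X_i)^2$ are non-negative, every eigenvalue $\lambda$ of $\pi_\Lambda(-C_g)$ satisfies
\begin{equation}\label{eq:bounds}
(\min_i a_i)\,c_\Lambda\leq\lambda\leq(\max_i a_i)\,c_\Lambda.
\end{equation}

Weyl's law states that $N(x)$ is asymptotic to a positive multiple of $x^{n/2}$.
Applied to $\kil$, and since $c_\Lambda=|\Lambda|^2+O(|\Lambda|)$, it gives $\kappa>0$ such that
\begin{equation}\label{eq:weyl}
\sum_{\Lambda\in P^+,\ |\Lambda|\leq R}d_\Lambda^2\sim\kappa R^n\qquad\text{as }R\to\infty.
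\end{equation}

\subsection{Metrics of subgroup type}\label{subsec:subgroup}
Let $g$ be of subgroup type.
Then there is $a>0$ such that $A=a\operatorname{Id}$ on $\fk^\perp$, and therefore $A$ preserves $\fk$.

We may assume that $\fk$ is the Lie algebra of a closed connected subgroup $K\neq G$.
Indeed, if $\fk\neq0$, let $K$ be the closure of the connected subgroup with Lie algebra $\fk$.
It normalizes $\fk$, so $K\neq G$ because $\fg$ is simple.
Moreover, the orthogonal complement of its Lie algebra is contained in $\fk^\perp$.

Choosing the basis so that $X_1,\dots,X_k$ span $\fk$, we obtain
\begin{equation}\label{eq:D}
-C_g=-a\Cas+D,\qquad\text{where }D=-\sum_{i=1}^k(a_i-a)X_i^2\in\mathcal U(\fk).
\end{equation}
The element $D$ acts by a self-adjoint operator in every unitary representation of $K$.
It vanishes if $g$ is bi-invariant and only then.

Fix a maximal torus of $K$, with character lattice $P_K$, and a positive root system for $K$.
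For dominant $\mu\in P_K$, let $\tau_\mu$ be the corresponding irreducible representation and $d'_\mu$ its dimension.
Let $m(\Lambda,\mu)$ be the multiplicity of $\tau_\mu$ in $\pi_\Lambda|_K$, and put $m(\Lambda,\mu)=0$ if $\Lambda$ or $\mu$ is not dominant.
By \eqref{eq:D}, $\Spec(G,g)$ consists of the numbers
\begin{equation}\label{eq:spec}
a\,c_\Lambda+\delta,\qquad\text{repeated }d_\Lambda\,m(\Lambda,\mu)\text{ times},
\end{equation}
where $(\Lambda,\mu)$ runs over the dominant pairs and $\delta$ runs over the $d'_\mu$ eigenvalues of $\tau_\mu(D)$.
For each index $j$, we write $\delta_j$ for the summand $\delta$ in the expression \eqref{eq:spec} of $\lambda_j$.

\begin{remark}\label{rem:scaling}
Suppose that $\Spec(G,g)\subset\Z$.
Since $G/K$ is not a point, there is $\Lambda\neq0$ with $V_\Lambda^K\neq0$.
Then $a\,c_\Lambda$ is an eigenvalue, so $a$ is rational. Let $q\in\N$ be its denominator.

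Replacing $g$ by $g/q$ multiplies $a$, $D$ and the spectrum by $q$.
If $p\nmid q$, each primitive $p$-th root of unity $\zeta$ is the $q$-th power of another one, $\zeta'$, and $\gamma(G,g;\zeta)=\gamma(G,g/q;\zeta')$.
Thus, in order to prove Theorem~\ref{thm:gauss}(ii), we may assume that
\begin{equation}\label{eq:integral}
a\in\N\qquad\text{and}\qquad\Spec(G,g)\subset\Z.
\end{equation}
In this case all eigenvalues of $D$, in any representation of $G$ or $K$, are integers.
This follows from \eqref{eq:spec}, because every $\tau_\mu$ occurs in some $\pi_\Lambda$.
\end{remark}

\subsection{Gauss sums}
We recall the following classical fact.

\begin{lemma}\label{lem:gausssum}
Let $L$ be a lattice of rank $s$ and let $Q(v)=\beta(v,v)+\ell(v)$, where $\beta$ is a non-degenerate integral symmetric bilinear form and $\ell:L\to\Z$ is linear.
If the prime $p$ does not divide $2\det\beta$ and $\zeta$ is a primitive $p$-th root of unity, then
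\[
\mathcal G(Q,\zeta):=p^{-s}\sum_{v\in L/pL}\zeta^{Q(v)}
\]
has modulus $p^{-s/2}$.
\end{lemma}

\begin{proof}
One has
\[
|\mathcal G(Q,\zeta)|^2=p^{-2s}\sum_{w\in L/pL}\zeta^{Q(w)}\sum_{v\in L/pL}\zeta^{2\beta(v,w)}.
\]
The inner sum is $p^s$ for $w=0$ and vanishes otherwise.
\end{proof}

\section{Equidistribution of highest weights}\label{sec:equidistribution}

In this section $g$ is a metric of subgroup type, with the notation of Subsection~\ref{subsec:subgroup}.

\subsection{The branching semigroup}
We set
\[
\Sigma=\{(\Lambda,\mu)\in P\times P_K:m(\Lambda,\mu)>0\}.
\]
We also define $\nu(\Lambda,\mu)=d_\Lambda\,m(\Lambda,\mu)\,d'_\mu$ on $\Sigma$, and $\nu=0$ on the rest of $P\times P_K$.
Note that $\sum_\mu\nu(\Lambda,\mu)=d_\Lambda^2$ for $\Lambda\in P^+$.

\begin{lemma}\label{lem:semigroup}
We have that $\nu(v+w)\geq\nu(v)$ for all $v\in P\times P_K$ and $w\in\Sigma$.
\end{lemma}

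\begin{proof}
We may assume that $v\in\Sigma$.
By Weyl's dimension formula, $d_\Lambda$ and $d'_\mu$ do not decrease when a dominant weight is added to $\Lambda$ or $\mu$.

It remains to treat $m$.
By the Borel-Weil Theorem, $\bigoplus_{\Lambda\in P^+}V_\Lambda$ is a $P^+$-graded subalgebra of the ring of regular functions on $G_\C$, and $G$ acts on it by automorphisms.
In particular it is an integral domain.
The number $m(\Lambda,\mu)$ is the dimension of the space of $K$-highest weight vectors of weight $\mu$ in $V_\Lambda$.
Multiplication by a non-zero vector in the space attached to $w$ embeds the space attached to $v$ into the space attached to $v+w$.
\end{proof}

Let $\Z\Sigma$ be the subgroup of $P\times P_K$ generated by $\Sigma$, and let
\[
P_0=\{\eta\in P:(\eta,0)\in\Z\Sigma\}.
\]
The next lemma says that the highest weight of $G$ can be moved in every direction while the $K$-type stays fixed.

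\begin{lemma}\label{lem:fullrank}
The subgroup $P_0$ has finite index in $P$.
\end{lemma}

\begin{proof}
Let $\theta:P\to\R$ be a homomorphism that vanishes on $P_0$. We have to show that $\theta=0$.

Let $\OO_\Lambda$ be the space of matrix coefficients of $\pi_\Lambda$, and let $\OO=\bigoplus_{\Lambda\in P^+}\OO_\Lambda$.
Define $\Theta:\OO\to\OO$ as multiplication by $\theta(\Lambda)$ on $\OO_\Lambda$.
If $(\Lambda,\mu)$ and $(\Lambda',\mu)$ both belong to $\Sigma$, then $\Lambda-\Lambda'\in P_0$, so $\theta(\Lambda)=\theta(\Lambda')$.
Hence $\Theta$ acts by a scalar on each isotypic component of $\OO$ under right translations by $K$.

Let $\mathcal Z$ be the space of those $f\in\OO$ such that multiplication by $f$ commutes with $\Theta$.
Multiplication by a right $K$-invariant function preserves the isotypic components above, so every such function in $\OO$ lies in $\mathcal Z$.
Choose $\sigma\in P^+\smallsetminus\{0\}$ with $V_\sigma^K\neq0$. Then $\mathcal Z\cap\OO_\sigma\neq0$.
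Since $\Theta$ commutes with left and right translations, $\mathcal Z$ is invariant under $G\times G$.
The irreducibility of $\OO_\sigma$ under $G\times G$ now gives $\OO_\sigma\subset\mathcal Z$.

It follows that $\Theta$ acts by $\theta(\Lambda)$ on the span of $\OO_\sigma\cdot\OO_\Lambda$, which is the space of matrix coefficients of $\pi_\sigma\otimes\pi_\Lambda$.
Take $\Lambda$ far from the walls of the Weyl chamber.
By the Brauer-Klimyk formula, this tensor product then contains $\pi_{\Lambda+\omega}$ for every weight $\omega$ of $\pi_\sigma$.
Therefore $\theta(\omega)=0$ for all these weights.
They span $P\otimes\R$, because $\fg$ is simple and thus acts faithfully on $V_\sigma$.
We conclude that $\theta=0$.
\end{proof}

\subsection{Almost invariance}
A monotone function of polynomial growth is almost invariant under translations, in the following sense.

\begin{lemma}\label{lem:invariance}
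Let $L$ be a lattice with a seminorm $|\cdot|$, and let $\Sigma$ be a subset of $L$.
Let $\nu:L\to[0,\infty)$ satisfy $\nu(v+w)\geq\nu(v)$ for all $v\in L$ and $w\in\Sigma$.
Assume that $\sum_{|v|\leq R}\nu(v)\sim\kappa R^n$ for some $\kappa>0$.
Then, for every $w\in\Z\Sigma$,
\begin{equation}\label{eq:invariance}
\sum_{|v|\leq R}|\nu(v+w)-\nu(v)|=o(R^n)\qquad\text{as }R\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
If $w\in\Sigma$, the absolute values can be dropped, and the sum is at most
\[
\sum_{|v|\leq R+|w|}\nu(v)-\sum_{|v|\leq R}\nu(v)=o(R^n).
\]
Now suppose that \eqref{eq:invariance} holds for $w$ and $w'$.
Writing $u=v-w'$, we have that
\[
|\nu(v+w-w')-\nu(v)|\leq|\nu(u+w)-\nu(u)|+|\nu(u+w')-\nu(u)|,
\]
and $|u|\leq R+|w'|$.
Thus \eqref{eq:invariance} holds for $w-w'$, so the elements satisfying it form a group.
\end{proof}

By Lemma~\ref{lem:semigroup} and \eqref{eq:weyl}, this applies to our function $\nu$ on $L=P\times P_K$, with the seminorm $|(\Lambda,\mu)|=|\Lambda|$.

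\subsection{Gauss means for metrics of subgroup type}
We can now split off the contribution of the Casimir operator.

\begin{proposition}\label{prop:factor}
Assume \eqref{eq:integral}, and let $Q(\Lambda)=a\,c_\Lambda$ for $\Lambda\in P$.
If the prime $p$ does not divide $[P:P_0]$ and $\zeta$ is a primitive $p$-th root of unity, then
\[
\sum_{\lambda_j\leq x}\zeta^{\lambda_j}=\mathcal G(Q,\zeta)\sum_{\lambda_j\leq x}\zeta^{\delta_j}+o(x^{n/2})
\qquad\text{as }x\to\infty.
\]
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$ and a Lipschitz function $\phi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[1+\varepsilon,\infty)$.
For $\Lambda\in P$ and dominant $\mu\in P_K$, we set
\[
h_x(\Lambda,\mu)=\frac1{d'_\mu}\sum_\delta\zeta^\delta\,\phi\Big(\frac{Q(\Lambda)+\delta}{x}\Big),
\]
where $\delta$ runs over the eigenvalues of $\tau_\mu(D)$.
We put $h_x(\Lambda,\mu)=0$ if $\mu$ is not dominant, and $F_x=\nu\,h_x$.
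By \eqref{eq:spec},
\begin{equation}\label{eq:twosums}
\begin{aligned}
S_x&:=\sum_j\phi(\lambda_j/x)\,\zeta^{\lambda_j}=\sum_{\Lambda,\mu}F_x(\Lambda,\mu)\,\zeta^{Q(\Lambda)},\\
S'_x&:=\sum_j\phi(\lambda_j/x)\,\zeta^{\delta_j}=\sum_{\Lambda,\mu}F_x(\Lambda,\mu).
\end{aligned}
\end{equation}

We claim that, for each fixed $\eta\in P_0$,
\begin{equation}\label{eq:Fshift}
\sum_{\Lambda,\mu}|F_x(\Lambda+\eta,\mu)-F_x(\Lambda,\mu)|=o(x^{n/2}).
\end{equation}
Indeed, \eqref{eq:bounds} shows that $F_x$ is supported in $|\Lambda|\leq C\sqrt x$, for some $C$ independent of $x$.
Hence only the terms with $|\Lambda|\leq R:=C\sqrt x+|\eta|$ contribute.
In this range $Q(\Lambda+\eta)-Q(\Lambda)=O(\sqrt x)$, so
\[
h_x(\Lambda+\eta,\mu)-h_x(\Lambda,\mu)=O(x^{-1/2})
\]
uniformly in $\Lambda$ and $\mu$.
Since $|h_x|\leq1$, the sum in \eqref{eq:Fshift} is at most
\[
\sum_{|\Lambda|\leq R}\sum_\mu|\nu(\Lambda+\eta,\mu)-\nu(\Lambda,\mu)|
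+O(x^{-1/2})\sum_{|\Lambda|\leq R}\sum_\mu\nu(\Lambda,\mu).
\]
The first term is $o(x^{n/2})$ by Lemma~\ref{lem:invariance}, as $(\eta,0)\in\Z\Sigma$.
The second one is $O(x^{(n-1)/2})$ by \eqref{eq:weyl}.
This proves the claim.

Replacing $\Lambda$ by $\Lambda+\eta$ in \eqref{eq:twosums} and using \eqref{eq:Fshift}, we get
\[
S_x=\sum_{\Lambda,\mu}F_x(\Lambda,\mu)\,\zeta^{Q(\Lambda+\eta)}+o(x^{n/2}).
\]
Since $p\nmid[P:P_0]$, the group $P_0$ contains a full set of representatives of $P/pP$.
We average the last identity as $\eta$ runs over this finite set.
For every $\Lambda$, the average of $\zeta^{Q(\Lambda+\eta)}$ is $\mathcal G(Q,\zeta)$.
Therefore
\[
S_x=\mathcal G(Q,\zeta)\,S'_x+o(x^{n/2}).
\]

Finally, $S_x$ and $S'_x$ differ from the two sums in the statement by at most $N((1+\varepsilon)x)-N(x)$.
By Weyl's law this is at most $C'\varepsilon x^{n/2}$ for large $x$, with $C'$ independent of $\varepsilon$.
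The assertion follows by letting $\varepsilon\to0$.
\end{proof}

\subsection{Gauss means for symmetric spaces}
The same argument, with no subgroup involved, proves the first half of Theorem~\ref{thm:gauss}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(i)]
Write $M=\bar G/\bar K$, where $\bar G$ is the identity component of the isometry group.
The group $\bar G$ is semisimple, and $g$ is induced by a multiple of its Killing form.
The representation $L^2(M)$ is multiplicity free.
The highest weights occurring in it form a semigroup $\Sigma$, and $L=\Z\Sigma$ is a lattice of rank $s$ (see \cite[Ch.~V, \S4]{Helgason}).

Accordingly, $\Spec(M,g)$ consists of the numbers $Q(\Lambda)=b\langle\Lambda,\Lambda+2\rho\rangle$ with multiplicity $d_\Lambda$, for $\Lambda\in\Sigma$.
Here $b>0$, the weights and dimensions refer to $\bar G$, and $\langle\cdot,\cdot\rangle$ is a positive multiple of the dual of the Killing form that is integral on the weight lattice.
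As $\Spec(M,g)\subset\Z$, the number $b$ is rational.
Rescaling as in Remark~\ref{rem:scaling}, we may assume that $b\in\N$.

Let $\nu(\Lambda)=d_\Lambda$ on $\Sigma$ and $\nu=0$ on $L\smallsetminus\Sigma$.
The hypotheses of Lemma~\ref{lem:invariance} hold with $n=\dim M$, by the dimension formula and Weyl's law.
With $\phi$ as above, the function $F_x(\Lambda)=\nu(\Lambda)\,\phi(Q(\Lambda)/x)$ therefore satisfies the analogue of \eqref{eq:Fshift} for every $\eta\in L$.
Averaging over representatives of $L/pL$ and letting $\varepsilon\to0$, exactly as in Proposition~\ref{prop:factor}, we obtain
\[
\sum_{\lambda_j\leq x}\zeta^{\lambda_j}=\mathcal G(Q,\zeta)\,N(x)+o(x^{n/2}).
\]
The form $b\langle\cdot,\cdot\rangle$ is positive definite on $L$, so Lemma~\ref{lem:gausssum} completes the proof.
\end{proof}

\section{Spectral uniqueness}\label{sec:uniqueness}

We return to a metric $g$ of subgroup type satisfying \eqref{eq:integral}.
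In view of Proposition~\ref{prop:factor}, it remains to show that the integers $\delta_j$ do not concentrate in a single class modulo $p$, unless $D=0$.

\subsection{Reduction modulo a prime}
Let $\GG$ be the split semisimple group scheme over $\Z$ with $\GG(\C)=G_\C$.
For $\Lambda\in P^+$ and $\F$ a field or the ring $\Z$, let $H^0_\F(\Lambda)\subset\F[\GG]$ be the module induced from the character $\Lambda$ of the negative Borel subgroup.
We use the following standard facts; see \cite[Part~II, Chapters~1, 2, 4 and 8]{Jantzen}.
\begin{enumerate}
\item[(a)] The group $H^0_\Z(\Lambda)$ is free abelian of rank $d_\Lambda$.
For every field $\F$, one has $H^0_\F(\Lambda)=H^0_\Z(\Lambda)\otimes\F$, compatibly with the action of $\operatorname{Lie}\GG$.
Moreover, $H^0_\C(\Lambda)\simeq V_\Lambda$.
\item[(b)] For every field $\F$, the ring $\F[\GG]$ is an integral domain on which $\operatorname{Lie}\GG$ acts by derivations, and
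$H^0_\F(\Lambda)\cdot H^0_\F(\Lambda')\subset H^0_\F(\Lambda+\Lambda')$.
\end{enumerate}
The base change in (a) is a consequence of Kempf's vanishing theorem, and (b) follows from the definitions.

\begin{lemma}\label{lem:frobenius}
For all but finitely many primes $p$ the following holds.
If $\Lambda_0,\Lambda\in P^+$ and $e$ is an eigenvalue of $\pi_{\Lambda_0}(D)$, then at least $d_\Lambda$ eigenvalues of $\pi_{\Lambda_0+p\Lambda}(D)$, counted with multiplicity, are congruent to $e$ modulo $p$.
\end{lemma}

\begin{proof}
Write $D$ as a non-commutative polynomial in a $\Z$-basis of $\operatorname{Lie}\GG$.
Let $\mathcal R\subset\C$ be the ring generated by its coefficients.
This is a finitely generated domain of characteristic zero, so only finitely many primes are invertible in it.
Let $p$ be any other prime, and let $\fm$ be a maximal ideal of $\mathcal R$ containing $p$.
Then $\F=\mathcal R/\fm$ is a finite field of characteristic $p$.
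We denote by $\bar D$ the reduction of $D$ modulo $\fm$, which acts on $\F[\GG]$.

For any $\Lambda'\in P^+$, the matrix of $D$ in a basis of $H^0_\Z(\Lambda')$ has entries in $\mathcal R$.
Its characteristic polynomial is $\prod_\delta(z-\delta)$, where $\delta$ runs over the eigenvalues of $\pi_{\Lambda'}(D)$.
These are integers by Remark~\ref{rem:scaling}.
Hence, by (a), the eigenvalues of $\bar D$ on $H^0_\F(\Lambda')$ are the classes modulo $p$ of the eigenvalues of $\pi_{\Lambda'}(D)$, with the corresponding algebraic multiplicities.

In particular, there is $0\neq u\in H^0_\F(\Lambda_0)$ such that $\bar Du=eu$.
For $f\in H^0_\F(\Lambda)$, the product $uf^p$ belongs to $H^0_\F(\Lambda_0+p\Lambda)$ by (b).
Every derivation annihilates $f^p$, so multiplication by $f^p$ commutes with $\bar D$.
Thus
\[
\bar D(uf^p)=e\,uf^p.
\]
The map $f\mapsto uf^p$ is additive, and it is injective because $\F[\GG]$ is a domain.
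Since $t\mapsto t^p$ is an automorphism of $\F$, the image of this map is an $\F$-subspace of dimension $d_\Lambda$.
We conclude that $e$ is an eigenvalue of $\bar D$ on $H^0_\F(\Lambda_0+p\Lambda)$ of multiplicity at least $d_\Lambda$, as required.
\end{proof}

\begin{proposition}\label{prop:density}
Let $p$ be a prime as in Lemma~\ref{lem:frobenius}, and let $e$ be an eigenvalue of $\pi_{\Lambda_0}(D)$ for some $\Lambda_0\in P^+$.
There is $c>0$ such that, for all large $x$,
\[
\#\{j:\lambda_j\leq x,\ \delta_j\equiv e\ (\operatorname{mod}p)\}\geq c\,N(x).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:bounds}, there is $c'>0$ with the following property: if $x$ is large and $\Lambda\in P^+$ satisfies $|\Lambda|\leq c'\sqrt x$, then all eigenvalues of $\pi_{\Lambda_0+p\Lambda}(-C_g)$ are at most $x$.
By Lemma~\ref{lem:frobenius}, each such $\Lambda$ contributes at least $d_{\Lambda_0+p\Lambda}\,d_\Lambda\geq d_\Lambda^2$ indices to the set in the statement.
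Different weights $\Lambda$ give different representations.
The assertion now follows from \eqref{eq:weyl} and Weyl's law for $g$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(ii)]
By Remark~\ref{rem:scaling} we may assume \eqref{eq:integral}.
Since $g$ is not bi-invariant, $D$ is a non-zero left-invariant differential operator.
Hence $\pi_{\Lambda_0}(D)\neq0$ for some $\Lambda_0\in P^+$.
Being self-adjoint, this operator has an eigenvalue $e\in\Z\smallsetminus\{0\}$.
On the other hand, $D$ has the eigenvalue $0$ in the trivial representation.

Let $p$ be a prime not dividing $e$, to which Lemma~\ref{lem:gausssum} (for $Q(\Lambda)=a\,c_\Lambda$ on $P$), Proposition~\ref{prop:factor} and Lemma~\ref{lem:frobenius} apply.
In view of Lemma~\ref{lem:fullrank}, this excludes only finitely many primes.

We apply Proposition~\ref{prop:density} to the eigenvalues $0$ and $e$.
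It gives $c>0$ such that, for large $x$, one can form at least $cN(x)$ disjoint pairs of indices $(j,j')$ with $\lambda_j,\lambda_{j'}\leq x$, $\zeta^{\delta_j}=1$ and $\zeta^{\delta_{j'}}=\zeta^e$.
Since $\zeta^e\neq1$, the number $\epsilon=2-|1+\zeta^e|$ is positive, and
\[
\Big|\sum_{\lambda_j\leq x}\zeta^{\delta_j}\Big|\leq(1-c\,\epsilon)\,N(x).
\]
Proposition~\ref{prop:factor} and Lemma~\ref{lem:gausssum} yield
\[
\gamma(G,g;\zeta)\leq(1-c\,\epsilon)\,p^{-r/2}<p^{-r/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(G,g)$ is isospectral to an irreducible symmetric space $(M,\bar g)$ of compact type and rank $s\leq r$.
After multiplying both metrics by the same constant, the common spectrum is contained in $\Z$.
If $g$ were not bi-invariant, then Theorem~\ref{thm:gauss} would give, for a large prime $p$ and a primitive $p$-th root of unity $\zeta$,
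\[
p^{-s/2}=\gamma(M,\bar g;\zeta)=\gamma(G,g;\zeta)<p^{-r/2}.
\]
This contradicts $s\leq r$, so $g$ is bi-invariant.

The symmetric space $(G,g_0)$ is irreducible and has rank $r$.
Thus, if $g$ is isospectral to $g_0$, then $g$ is bi-invariant, and therefore a multiple of $g_0$.
Comparing the first eigenvalues, we conclude that $g=g_0$.
\end{proof}

\begin{remark}
The proof uses only that the eigenvalues of $g$ are integers and that their Gauss mean at a single large prime equals that of the symmetric space.
In particular, Theorem~\ref{thm:main} remains true if both spectra are contained in $\Z$ and agree after removing from each a subset of density zero.
\end{remark}

\begin{remark}\label{rem:missing}
Definition~\ref{def:subgroup} enters the proof through the decomposition \eqref{eq:D}, which makes the eigenvalues of $D$ depend on the $K$-type alone.
We have no substitute for it for a general left-invariant metric.
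A metric isospectral to $g_0$ has commensurable eigenvalues.
Consequently, Theorem~\ref{thm:main} would answer Question~\ref{question} for all left-invariant metrics on $G$ if every left-invariant metric on $G$ with commensurable eigenvalues were of subgroup type.
We do not know whether this is the case.
\end{remark}

\begin{thebibliography}{BLP22}

\bibitem[An80]{Andersen}
{\sc H.H. Andersen}.
{\it The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$.}
Ann. of Math. (2) \textbf{112} (1980), 113--121.

\bibitem[BLP22]{BLP}
{\sc R. Bettiol, E.A. Lauret, P. Piccione}.
{\it The first eigenvalue of a homogeneous CROSS.}
J. Geom. Anal. \textbf{32} (2022), 76.

\bibitem[Co]{Conway}
{\sc J.H. Conway}.
The sensual (quadratic) form.
{\it Carus Math. Monogr.} \textbf{26}. Mathematical Association of America, 1997.

\bibitem[DZ79]{DZ}
{\sc J.E. D'Atri, W. Ziller}.
{\it Naturally reductive metrics and Einstein metrics on compact Lie groups.}
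Mem. Amer. Math. Soc. \textbf{18}:215, 1979.

\bibitem[GSS10]{GSS}
{\sc C. Gordon, D. Schueth, C. Sutton}.
{\it Spectral isolation of bi-invariant metrics on compact Lie groups.}
Ann. Inst. Fourier (Grenoble) \textbf{60}:5 (2010), 1617--1628.

\bibitem[GS10]{GS}
{\sc C. Gordon, C. Sutton}.
{\it Spectral isolation of naturally reductive metrics on simple Lie groups.}
Math. Z. \textbf{266} (2010), 979--995.

\bibitem[Ha80]{Haboush}
{\sc W.J. Haboush}.
{\it A short proof of the Kempf vanishing theorem.}
Invent. Math. \textbf{56} (1980), 109--112.

\bibitem[He]{Helgason}
{\sc S. Helgason}.
Groups and geometric analysis.
Academic Press, 1984.

\bibitem[Ja]{Jantzen}
{\sc J.C. Jantzen}.
Representations of algebraic groups, second edition.
{\it Math. Surveys Monogr.} \textbf{107}. Amer. Math. Soc., 2003.

\bibitem[La19]{Lauret}
{\sc E.A. Lauret}.
{\it Spectral uniqueness of bi-invariant metrics on symplectic groups.}
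Transform. Groups \textbf{24}:4 (2019), 1157--1164.

\bibitem[LR23]{LR1}
{\sc E.A. Lauret, J.S. Rodr\'iguez}.
{\it Spectrally distinguishing symmetric spaces I.}
arXiv:2311.09719 (2023).

\bibitem[LR24]{LR2}
{\sc E.A. Lauret, J.S. Rodr\'iguez}.
{\it Spectrally distinguishing symmetric spaces II.}
arXiv preprint (2024).

\bibitem[LSS21]{LSS}
{\sc S. Lin, B. Schmidt, C. Sutton}.
{\it Geometric structures and the Laplace spectrum, Part II.}
Trans. Amer. Math. Soc. \textbf{374}:12 (2021), 8483--8530.

\bibitem[LX26]{LiuXu}
{\sc K. Liu, H. Xu}.
{\it A proof of the spectral rigidity for complex projective space.}
arXiv:2611.03536 (2026).

\bibitem[Sc01]{Schueth}
{\sc D. Schueth}.
{\it Isospectral manifolds with different local geometries.}
J. Reine Angew. Math. \textbf{534} (2001), 41--94.

\bibitem[Ta73]{Tanno73}
{\sc S. Tanno}.
{\it Eigenvalues of the Laplacian of Riemannian manifolds.}
T\^ohoku Math. J. (2) \textbf{25} (1973), 391--403.

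\end{thebibliography}

\end{document}
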